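\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\ms}[1]{\mathscr #1}
\newcommand{\mc}[1]{\mathcal #1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathscr O}
\newcommand{\wb}{\mathsf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
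\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Definitions and Notation}
\newtheorem{reds}[thm]{Reductions}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\title[Boundedness of families of minimal models]{Boundedness of families of
minimal models: Shafarevich's conjecture over singular bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J10, 14D23, 14E30}

\begin{document}

\begin{abstract}
We prove that smooth polarized families with semi-ample canonical sheaf and
fixed Hilbert polynomial form finitely many deformation types over every reduced
base of finite type, uniformly in finite type families of bases. Nothing is
assumed about the singularities of the base or the variation of the family.
Nilpotents with complete support are also allowed. For arbitrary nilpotents the
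statement is false, already for families of curves. It is also false for
non-minimal fibers, but we prove it up to birational equivalence whenever the
fibers have good minimal models.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work in characteristic $0$. Let $U$ be a smooth curve over an algebraically
closed field. Shafarevich predicted, and Parshin \cite{Par} and Arakelov
\cite{Ara} proved, that $U$ carries only finitely many non-isotrivial smooth
families of curves of a given genus $q\geq 2$. One half of their proof is a
rigidity theorem, which fails for fibers of higher dimension. The other half
consists of two statements that make sense for any class of polarized fibers.
\begin{itemize}
\item[$(\mathbf B)$] The families over a fixed base $U$ with a fixed Hilbert
polynomial form finitely many deformation types.
\item[$(\mathbf{WB})$] The degree of the moduli map of such a family over a
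smooth curve is bounded in terms of the genus and the number of punctures.
\end{itemize}

For canonically polarized manifolds, the inequality behind $(\mathbf{WB})$ is
due to Bedulev and Viehweg \cite{BV}. Kov\'acs and Lieblich
\cite[Theorems 1.6 and 1.7]{KL} deduced $(\mathbf B)$, uniformly in families of
bases, when $U$ is \emph{smooth at infinity}, that is, reduced with singular
locus proper over the ground field. Uniformity for families of curves had been
found by Caporaso \cite{Cap}, and effective bounds over curves are given in
\cite{Hei,HT}. Shentu \cite{She} has recently extended $(\mathbf B)$ to strata of
the moduli stack of stable minimal models, again over bases that are smooth at
infinity.

Less is known when the canonical sheaf is only semi-ample and the polarization is
an auxiliary invertible sheaf, a gap pointed out by Viehweg \cite{Vie09}. Results
on stable minimal models do not apply directly, because such a model includes a
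divisor, whose degenerations one does not control. Viehweg and Zuo
\cite[\S6]{VZ} bounded the maps from a curve to the base of a family of maximal
variation, away from an exceptional subset. The closest result to ours is that of
Ascher and Taji \cite{AT}, who proved $(\mathbf B)$ for families \emph{of maximal
variation} over a \emph{smooth} quasi-projective base. Under the same two
assumptions they proved birational boundedness for fibers with good minimal
models.

Here we remove the assumptions on the variation and on the singularities of the
base. We need two definitions.

\begin{defn}
A scheme of finite type over an algebraically closed field $k$ is \emph{reduced
at infinity} if the support of its nilradical is proper over $k$.
\end{defn}

Thus every reduced scheme and every proper scheme is reduced at infinity.

\begin{defn}[cf.\ {\cite[1.4]{KL}}]
A \emph{family} is a proper flat morphism with connected geometric fibers. It
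\emph{has Hilbert polynomial $h$} if it carries an invertible sheaf that is ample
with Hilbert polynomial $h$ on every fiber. Fix a class of fibers. Two families
over $U$ are related if they are fibers, over two $k$-points of a connected
finite type $k$-scheme $S$, of a family over $U\times S$ with fibers in that
class. The classes of the resulting equivalence relation are the
\emph{deformation types}. Deformation types of morphisms from $U$ to a stack are
defined in the same way.
\end{defn}

\begin{thm}\label{T:main}
Let $h$ be a polynomial, $T$ a quasi-compact quasi-separated $\Q$-scheme, and
$\mc U\to T$ any morphism of finite presentation. There is an integer $N$ with
the following property. Over every geometric fiber $U_t$ that is reduced at
infinity, the families of projective manifolds with semi-ample canonical sheaf
and Hilbert polynomial $h$ fall into at most $N$ deformation types.
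\end{thm}

We prove more precisely that these families are \emph{bounded}: they all occur in
one family with a parameter scheme of finite presentation over $T$; see
\eqref{D:bounded}. The proof also covers singular minimal fibers, provided the
family is birational to a smooth one; see \eqref{T:singular}. This gives a
birational version.

\begin{thm}\label{T:birational}
Let $h$ and $\mc U\to T$ be as above. Consider the smooth families $X\to U_t$
with Hilbert polynomial $h$, over reduced geometric fibers $U_t$, whose fibers
have good minimal models. There is a bounded collection of families of good
minimal models such that every such $X$ admits a rational map over $U_t$ to a
member of the collection, birational on every fiber.
\end{thm}

The existence of good minimal models for all non-uniruled manifolds has been
announced in \cite{OAI}. Granting it, ``semi-ample'' may be read as ``nef'' in
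\eqref{T:main}, and \eqref{T:birational} applies to all non-uniruled fibers. We
do not use this.

Both theorems rest on a statement about stacks. It is \cite[Theorem 1.7]{KL}
without the hypotheses of smoothness at infinity and compactifiability.

\begin{thm}\label{T:stack}
Let $\mc U\to T$ be as above, and let $\ms M$ be a separated Deligne--Mumford
stack of finite presentation over $T$ that is weakly bounded in the sense of
\cite[4.5]{KL}. There is an integer $N$ such that the morphisms $U_t\to\ms M_t$
fall into at most $N$ deformation types whenever $U_t$ is reduced at infinity.
\end{thm}

One would like to drop the remaining hypothesis on the base, and to drop
minimality from \eqref{T:main}. Neither is possible.

\begin{thm}\label{T:sharp}
Over $\CC$ the following hold.
\begin{enumerate}
\item For every $q\geq3$ there is an irreducible quasi-projective scheme $U$,
with $U_{\red}$ smooth, over which the families of smooth curves of genus $q$
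form infinitely many deformation types.
\item For a suitable $h$, the smooth families of surfaces of general type over
$\PP^1$ with Hilbert polynomial $h$ form infinitely many deformation types.
\end{enumerate}
\end{thm}

We follow the plan of \cite{KL}: first bound the coarse moduli maps, then bound
their lifts. In \cite{KL} the lifts are extended to a root stack along a normal
crossings boundary, which requires smoothness at infinity. We describe them
instead by torsors and descent data on $U$ itself. This is an \'etale local form
of Caporaso's use of level covers.

There is a second difficulty, discussed in \cite{AT}. The stack of polarized
minimal models is not weakly bounded, since the polarization of a fixed variety
can move in its Picard variety with arbitrarily large degree. In
\eqref{P:center} we remove this motion by a canonical change of polarization.

\begin{notn}
All schemes are $\Q$-schemes, and bases need not be separated. A geometric point
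$t\to T$ has values in an arbitrary algebraically closed field, and $U_t$ is the
fiber of $\mc U$ over it. A \emph{$(g,d)$-curve} is the complement $C$ of $d$
points in a smooth connected projective curve $\overline C$ of genus $g$. A
\emph{good minimal model} is a normal projective variety with canonical
singularities and semi-ample canonical divisor. Numerical equivalence is written
$\equiv$.
\end{notn}

\section{Coarse boundedness}

\subsection{Bounded collections}

\begin{defn}\label{D:bounded}
Let $\mc U\to T$ be of finite presentation and let $\ms M$ be a stack over $T$. A
\emph{collection} of morphisms is a class of pairs $(t,\xi)$, where $t\to T$ is a
geometric point and $\xi:U_t\to\ms M_t$. It is \emph{bounded} if there are a
morphism $W\to T$ of finite presentation and a $T$-morphism $\Xi:\mc U_W\to\ms M$
such that each member $\xi$ is isomorphic to $\Xi_w$ for some lift $w\to W$ of
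$t$. We use the same words for families over the $U_t$, for torsors, and for
sections of $Z_t\to U_t$ when $Z\to\mc U$ is given.
\end{defn}

Boundedness is preserved by any base change on $T$. In this section and the next,
$T$ is Noetherian.

\begin{reds}\label{reductions}
In proving that a collection is bounded we may do the following.
\begin{enumerate}
\item We may split it into finitely many parts.
\item If some datum attached to its members is known to be bounded, we may
replace $T$ by the parameter scheme of that datum. We may then assume that the
datum is the fiber of one defined over $T$.
\item We may assume that $T$ is affine and integral, and replace it by any affine
integral scheme that is dominant and of finite type over it. This follows from
Chevalley's theorem and Noetherian induction. We call it \emph{shrinking} $T$.
\end{enumerate}
Given finitely many $T$-schemes of finite type, shrinking achieves the following
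\cite[\S8, \S\S9.5--9.7]{EGA}. Objects of finite presentation on the geometric
generic fiber extend over $T$. The geometric fibers are all reduced or all
non-reduced, according to whether the generic fiber is reduced. The formation of
irreducible components, and of the closure of a given constructible set, commutes
with passage to geometric fibers. A given morphism is either an isomorphism, or
an isomorphism on no fiber. The same alternative holds for properness and for the
equality of two given morphisms. These facts hold equally for algebraic spaces of
finite presentation.
\end{reds}

\begin{lem}\label{L:graph}
Let $Z\to\mc U$ be a separated morphism of finite type from an algebraic space,
and let $\Gamma\subset Z$ be constructible. The sections of $Z_t\to U_t$ over
reduced fibers $U_t$ whose image is the closure of $\Gamma_t$ form a bounded
collection.
\end{lem}

\begin{proof}
Give the closure $\overline\Gamma$ its reduced structure. After shrinking,
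$(\overline\Gamma)_t$ is the reduced closure of $\Gamma_t$ for all $t$. A section
as in the statement is a closed immersion of a reduced scheme, so it is inverse
to $(\overline\Gamma)_t\to U_t$. After shrinking again, either this map is never
an isomorphism and the collection is empty, or $\overline\Gamma\to\mc U$ is an
isomorphism and its inverse induces every member.
\end{proof}

\begin{cor}\label{C:sections}
If $Z\to\mc U$ is finite, the sections of $Z_t\to U_t$ over reduced fibers $U_t$
form a bounded collection.
\end{cor}

\begin{proof}
After shrinking, the irreducible components of $Z_t$ are the fibers of those of
$Z$. As $Z_t\to U_t$ is finite, a section maps each irreducible component of
$U_t$ onto an irreducible component of $Z_t$. Apply \eqref{L:graph} to each union
of irreducible components of $Z$.
\end{proof}

\subsection{Bounding maps to an algebraic space}

Let $M$ be a separated algebraic space of finite presentation over $T$. We use a
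generic form of the weak boundedness of \cite[2.4]{KL}, which does not require
$M$ to be quasi-projective.

\begin{defn}\label{D:weak}
A \emph{stratified polarization} of $M$ is a finite partition into finitely
presented locally closed subspaces $M_i$, together with immersions
$M_i\to\PP^r_T$. Let $C$ be a $(g,d)$-curve and $\gamma:C\to M_t$ a morphism. The
generic point of $C$ maps to one stratum, so $\gamma$ induces a morphism
$\overline C\to\PP^r$. We write $\deg\gamma$ for the degree of the pullback of
$\OO(1)$.

Let $\wb:\Z^2_{\geq0}\to\Z_{\geq 0}$ be a function. A morphism
$\varphi:U_t\to M_t$ is \emph{generically bounded by $\wb$} if there is a dense
open $V\subset U_t$, allowed to depend on $\varphi$, such that
$\deg(\varphi\circ\gamma)\leq\wb(g,d)$ for every morphism $\gamma$ from a
$(g,d)$-curve to the smooth locus of $(U_t)_{\red}$ whose image meets $V$. A
morphism to a stack with coarse space $M$ is generically bounded by $\wb$ if its
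composite to $M_t$ is.
\end{defn}

\begin{prop}\label{P:coarse}
Fix a stratified polarization and a function $\wb$. The morphisms $U_t\to M_t$
from reduced fibers that are generically bounded by $\wb$ form a bounded
collection.
\end{prop}

\begin{proof}
After shrinking we may assume that all fibers are reduced. Using resolution of
singularities on the geometric generic fiber and shrinking again, we find
disjoint open subschemes $V_1,\dots,V_s\subset\mc U$, with union dense in every
fiber, and fiberwise dense open immersions $V_j\subset B_j$. Here
$B_j\subset\PP^N_T$ is smooth and projective with connected geometric fibers. We
may also assume that $B_j\setminus V_j$ lies on a hypersurface containing no
fiber of $B_j$. After splitting the collection, every member $\varphi$ sends the
generic point of $V_{j,t}$ to a fixed stratum $M_{i(j)}$. It therefore induces a
rational map $\psi_j:B_{j,t}\dashrightarrow\PP^r$.

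We claim that $\psi_j$ is given by $r+1$ sections of $\OO_{B_{j,t}}(e)$, with $e$
independent of $t$ and $\varphi$. This is clear if $B_{j,t}$ is a point.
Otherwise a general linear curve section of $B_{j,t}$ meets $V_{j,t}$ in a
$(g,d)$-curve, with $g$ and $d$ bounded independently of $t$. This curve avoids
the indeterminacy locus of $\psi_j$ and meets any prescribed dense open set.
Hence the members of the linear system without fixed part that defines $\psi_j$
have degree at most a constant $e$.

Let $D$ be the member cut out by a coordinate $x_a$ of $\PP^r$ that does not
vanish identically on the image. A prime component of $D$ of degree $e'$ lies on
a hypersurface of degree $e'$ not containing $B_{j,t}$, namely a general cone
over it. Multiplying equations, we get a non-zero section $F$ of
$\OO_{B_{j,t}}(e)$ whose divisor contains $D$. The sections
$F\cdot\psi_j^*(x_l/x_a)$, $0\leq l\leq r$, are regular and define $\psi_j$. This
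proves the claim.

After shrinking, these tuples of sections are parametrized by a vector bundle
over $T$. So we may assume that they come from tuples over $T$. These define
morphisms $\Psi_j$ from open subschemes of the $V_j$ to $\PP^r_T$. Let
$\Gamma\subset\mc U\times_TM$ be the union of the graphs of the morphisms
$\Psi_j^{-1}(M_{i(j)})\to M_{i(j)}$. For a member $(t,\varphi)$, the locally
closed set $\Psi_j^{-1}(M_{i(j)})_t$ contains the generic point of $V_{j,t}$,
where $\Psi_j$ agrees with $\varphi$. Thus the graph of $\varphi$ is the closure
of $\Gamma_t$, and \eqref{L:graph} applies.
\end{proof}

\section{Lifting to the stack}

\subsection{Reduced bases}

\begin{lem}\label{L:torsors}
Let $\mc U\to T$ be a finite type morphism of affine schemes and $G$ a finite
group. The $G$-torsors over the geometric fibers form a bounded collection.
\end{lem}

\begin{proof}
By Noetherian approximation and shrinking, we may assume that $T$ is integral of
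finite type over $\Q$. Torsors are insensitive to nilpotents, so we may assume
that the fibers are reduced. Let $r(t)$ be the number of isomorphism classes of
$G$-torsors over $U_t$. It depends only on the image of $t$ in $T$, and for
$t\in T(\CC)$ it is the number of topological $G$-torsors over $U_t(\CC)$
\cite[XIII.4.6, XII.5.1]{SGA1}. In particular it is finite. Let $r$ be its value
at the generic point.

By \cite[Corollaire 5.1]{Ver}, the map $\mc U(\CC)\to T(\CC)$ is a topological
fiber bundle over a dense Zariski open subset of $T_\CC$. Each component of that
subset contains a complex point over the generic point of $T$. So the set of
$t\in T(\CC)$ with $r(t)\neq r$ is nowhere dense for the Zariski topology. Its
closure is invariant under $\Aut(\CC)$, hence defined over $\Q$. After shrinking,
$r(t)=r$ for all $t$.

Shrink further so that the $r$ torsors on the geometric generic fiber extend to
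torsors $P_1,\dots,P_r$ over $\mc U$. For $i\neq j$, apply \eqref{C:sections} to
$\Isom(P_i,P_j)$. It shows that the set of $t$ with $P_{i,t}\simeq P_{j,t}$ is
constructible. This set misses the generic point, so we may assume that it is
empty. Then the $P_{i,t}$ exhaust the torsors over $U_t$.
\end{proof}

Let $\ms M$ be a separated Deligne--Mumford stack of finite type over $T$, with
coarse space $M$.

\begin{prop}\label{P:lift}
A collection of morphisms $U_t\to\ms M_t$ from reduced fibers is bounded if the
collection of composites $U_t\to M_t$ is bounded.
\end{prop}

\begin{proof}
We may assume that $T$ is affine and that the composites are the fibers of one
morphism $\varphi:\mc U\to M$. \'Etale locally on $M$, the stack $\ms M$ is the
quotient of a finite $M$-scheme by a finite group \cite[Lemma 2.2.3]{AV}. Take
finitely many such charts and let $G$ be the product of their groups. We get an
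\'etale surjection $M'\to M$ of finite type and a finite morphism $Z\to M'$ with
$\ms M\times_MM'\simeq[Z/G]$. Choose an affine scheme $\mc U'$ with an \'etale
surjection to $\mc U\times_MM'$, and put $\mc U''=\mc U'\times_{\mc U}\mc U'$.

A lift of $\varphi_t$ to $\ms M_t$ is given by the following data:
\begin{enumerate}
\item a $G$-torsor $P\to U'_t$;
\item an equivariant $M'$-morphism $P\to Z$, which defines
$\xi':U'_t\to\ms M_t$;
\item an isomorphism between the two pullbacks of $\xi'$ to $U''_t$ that
satisfies the cocycle condition.
\end{enumerate}
By \eqref{L:torsors} we may assume that $P$ is the fiber of a torsor
$\mc P\to\mc U'$. Datum (2) is then a section of a fiber of the finite morphism
$\mc P\times_{M'}Z\to\mc P$. The scheme $P$ is reduced, being \'etale over $U_t$.
By \eqref{C:sections} we may assume that (2) comes from a morphism $\mc P\to Z$.
After shrinking, this morphism is equivariant or the collection is empty. So we
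have a morphism $\mc U'\to\ms M$.

Since $\ms M$ is separated, the $\Isom$ scheme of its two pullbacks is finite over
$\mc U''$. Also $U''_t$ is reduced. By \eqref{C:sections} we may assume that (3)
comes from an isomorphism over $\mc U''$, and after shrinking that this satisfies
the cocycle condition. Descent gives a morphism $\mc U\to\ms M$ that induces every
member.
\end{proof}

\subsection{Nilpotents with proper support}

\begin{prop}\label{P:nilpotent}
Let $\mc U_0\subset\mc U$ be defined by a nilpotent ideal $I$ and have reduced
geometric fibers. Consider a collection of morphisms to $\ms M$, or of families,
over fibers $U_t$ that are reduced at infinity. If its restriction to $\mc U_0$ is
bounded, then it is bounded.
\end{prop}

\begin{proof}
Let $\mc U_j$ be defined by $I^{j+1}$. After shrinking, all $\mc U_j$ are flat
over $T$, so $I_t$ is the nilradical of $U_t$. We may also assume that the support
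of $I$ is proper over $T$, since otherwise shrinking makes the collection empty.
These properties survive base change.

We show by induction on $j$ that the restriction to $\mc U_j$ is bounded. We may
assume that $T=\Spec R$ is integral and that the restrictions to $\mc U_{j-1}$
come from one morphism $\xi:\mc U_{j-1}\to\ms M$, or from one family
$f:X\to\mc U_{j-1}$. Put $J=I^j/I^{j+1}$ and, in the respective cases,
\[
E^i=\Ext^i(\mathbf L\xi^*L_{\ms M/T},J),\qquad
E^i=\Ext^{i+1}(L_{X/\mc U_{j-1}},f^*J).
\]
The obstruction to extending over $\mc U_j$ is a class $o\in E^1$. If it vanishes,
the isomorphism classes of extensions form a torsor under $E^0$. Both statements
are functorial in $T$ \cite[III.2.1, III.2.2]{Ill}.

Locally, the cotangent complexes are represented by bounded above complexes of
finite free modules. So the corresponding $\Ext$ sheaves are coherent, and their
supports are proper over $T$. By generic flatness, any finitely many of these
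sheaves and of their cohomology modules commute with base change after shrinking.
By the local-to-global spectral sequence, we may then assume that $E^0$ and $E^1$
are finite free $R$-modules whose formation commutes with base change. If
$o\neq0$, we shrink until it vanishes nowhere, and the collection is empty. If
$o=0$, choose one extension. Its translates, parametrized by the affine space
attached to $E^0$, include all extensions on all fibers.
\end{proof}

\section{Proof of the theorem on stacks}

\begin{thm}\label{T:criterion}
Let $T$ be quasi-compact and quasi-separated and let $\mc U\to T$ be of finite
presentation. Let $\ms M$ be a separated Deligne--Mumford stack of finite
presentation over $T$. Fix a stratified polarization of its coarse space and a
function $\wb$. Then the morphisms $U_t\to\ms M_t$ that are generically bounded by
$\wb$, with $U_t$ reduced at infinity, form a bounded collection.
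\end{thm}

\begin{proof}
The data descend to a Noetherian base, and in characteristic $0$ coarse spaces
commute with base change. So we may assume that $T$ is Noetherian. After
shrinking, $\mc U_{\red}$ has reduced geometric fibers. Apply \eqref{P:coarse} and
\eqref{P:lift} to $\mc U_{\red}$, and then apply \eqref{P:nilpotent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:stack}]
The hypothesis provides a compactification $\overline M$ of the coarse space $M$,
an invertible sheaf $\ms L$ on $\overline M$, an integer $m$, and a function
$\wb$, with two properties. Locally on $T$, sections of $\ms L^m$ define an
immersion of $M$ in projective space. For every morphism from a $(g,d)$-curve $C$
to $\ms M_t$, the degree of $\ms L$ on $\overline C$ is at most $\wb(g,d)$.

Cover $T$ by finitely many affine open sets and use these immersions as
polarizations with one stratum. Then every morphism $U_t\to\ms M_t$ is
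generically bounded by $m\wb$. Let $W\to T$ be the parameter scheme given by
\eqref{T:criterion}. Points in one connected component of $W_t$ give morphisms of
the same deformation type. The number of these components is bounded
independently of $t$ \cite[9.7.9]{EGA}.
\end{proof}

\begin{rem}
The inequality over curves in \cite[Theorem 1.3]{She} says that the strata studied
there are weakly bounded. Hence the hypothesis on the singular locus of the base
can be removed from \cite[Theorem 1.1]{She} as well. The compactifiability
assumed in \cite{KL} can also be obtained from work of Rydh \cite{Ryd}. The proof
above does not compactify the stack.
\end{rem}

\section{Infinitely many deformation types}

In this section we prove \eqref{T:sharp}. The ground field is $\CC$.

\subsection{A thickening with many retractions}

Let $Y$ be a smooth variety with $\Gamma(Y,\OO_Y)=\CC$ such that
$\Omega=\Omega^1_Y$ admits no algebraic connection. Choose connections
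$\nabla_i:\Omega\to\Omega\otimes\Omega$ on the members $Y_i$ of an affine open
cover. The cocycle $\alpha_{ij}=\nabla_i-\nabla_j$ represents the Atiyah class
\[
0\neq\alpha\in H^1(Y,\ms H\!om(\Omega,\Omega\otimes\Omega)).
\]
We use the classical description of a connection as a rule for adding two
infinitesimal vectors. Consider the sheaf of algebras
\[
\ms R=(\OO_Y\oplus\Omega\eps_1)\otimes_{\OO_Y}(\OO_Y\oplus\Omega\eps_2),
\qquad \eps_1^2=\eps_2^2=0.
\]
Write $x_0\in\OO_Y$ for the constant term of $x\in\ms R$. The maps
$x\mapsto x+\alpha_{ij}(dx_0)\eps_1\eps_2$ are $\CC$-algebra automorphisms of
$\ms R$ over $Y_i\cap Y_j$, and they form a cocycle. Use them as transition maps
from $\Spec\ms R|_{Y_j}$ to $\Spec\ms R|_{Y_i}$. The result is a scheme $Z$ with
$Z_{\red}=Y$.

Over $Y_i$, the retractions $Z\to Y$ are exactly the maps
\begin{equation}\label{E:retraction}
x\longmapsto x+a(dx)\eps_1+b(dx)\eps_2+
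\bigl((a\otimes b)\nabla_i\,dx+c_i(dx)\bigr)\eps_1\eps_2,
\qquad x\in\OO_Y,
\end{equation}
with $\OO_Y$-linear $a,b:\Omega\to\Omega$ and $c_i:\Omega\to\Omega\otimes\Omega$.
Indeed, the coefficients of $\eps_1$ and $\eps_2$ in a retraction are derivations.
The Leibniz rule shows that \eqref{E:retraction} is multiplicative. Two
retractions with the same $a$ and $b$ differ by a derivation.

The local retractions glue if and only if $a$ and $b$ are globally defined and
\begin{equation}\label{E:glue}
(a\otimes b)\alpha_{ij}-\alpha_{ij}=c_j-c_i.
\end{equation}
So the \emph{linear part} $(a,b)$ of a global retraction lies in the set
\[
\mc E=\{(a,b)\in\End(\Omega)^2:(a\otimes b)\alpha=\alpha\}.
\]

\begin{lem}\label{L:unit}
There are an integer $\rho\geq1$ and $a_0\in\End(\Omega)$ such that
$\tau(a)=\tr\bigwedge^\rho(a_0a)$ is a non-zero constant for every
$(a,b)\in\mc E$.
\end{lem}

\begin{proof}
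The set $\mc E$ contains $(1,1)$ and is closed under composition. Choose
$(a_0,b_0)\in\mc E$ so that the generic rank $\rho$ of $a_0$ is minimal. As
$\alpha\neq0$, we have $\rho\geq1$. For $(a,b)\in\mc E$, minimality forces
$a_0aa_0$ to have rank $\rho$. At the generic point, $a_0a$ therefore maps
$\Omega$ into the image of $a_0$ and restricts to an automorphism of that image.
The determinant of this automorphism is $\tau(a)$. Thus $\tau(a)$ is a non-zero
element of $\Gamma(Y,\OO_Y)=\CC$.
\end{proof}

Let $z$ be the coordinate on $\Gm$ and let $S$ be a smooth connected variety.
Let $R:S\times\Gm\times Z\to Y$ restrict to the projection on
$S\times\Gm\times Y$. Applying $\tau$ to the linear parts of the retractions
$R_{s,z}$ gives a regular function on $S\times\Gm$, which is a unit by
\eqref{L:unit}. Such a unit has the form $u(s)z^w$. We call $w\in\Z$ the
\emph{winding number} of $R_s:\Gm\times Z\to Y$. It does not depend on $s$.

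For $l\in\Z$, the choice $a=z^l$, $b=z^{-l}$, $c_i=0$ satisfies \eqref{E:glue}.
It defines a morphism $R^{(l)}:\Gm\times Z\to Y$ with winding number $\rho l$.

\subsection{The examples}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
(1) Let $Y$ be a component of the moduli space of curves of genus $q\geq3$ with
level $3$ structure. It is smooth and quasi-projective, and its morphism
$\varpi:Y\to\ms M_q$ to the stack of curves is finite and \'etale. The Satake
compactification gives a normal projective compactification of $Y$ with boundary
of codimension at least $2$. Hence $\Gamma(Y,\OO_Y)=\CC$, and smooth complete
curves cover a dense subset of $Y$. The Hodge line bundle has positive degree on
these curves, and $\det\Omega$ is its thirteenth power \cite[Theorem 5.10]{Mum}.
So $\Omega$ has no connection, and the construction above applies. Put
$U=\Gm\times Z$. This scheme is quasi-projective, because a retraction $Z\to Y$ is
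finite.

Call a morphism $\xi:U\to\ms M_q$ \emph{standard} if its restriction to
$\Gm\times Y$ is isomorphic to the pullback of $\varpi$. The isomorphism is then
unique, since a general curve of genus $q$ has no non-trivial automorphism. As
$\varpi$ is \'etale, $\xi$ lifts uniquely to a morphism $U\to Y$ extending the
projection. So a standard $\xi$ has a winding number, which depends only on its
isomorphism class. The morphisms $\varpi\circ R^{(l)}$ are standard and have
distinct winding numbers.

Two closed points of a connected scheme of finite type are joined by a chain of
images of smooth connected curves. So let $S$ be such a curve, and let
$\Xi:S\times U\to\ms M_q$ have one standard member. It suffices to show that all
members are standard, with the same winding number.

Put $S'=S\times\Gm$ and let $C\subset Y$ be a smooth complete curve. The families
over $C$ defined by the points of $S'$ have the same positive Hodge degree, so
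they are not isotrivial. By Parshin's theorem \cite{Par} they form finitely many
isomorphism classes. Hence for $y\in C$ the coarse moduli map takes finitely many
values on $S'\times\{y\}$, and so is constant there. By density,
$\Xi|_{S'\times Y}$ and the pullback of $\varpi$ have the same coarse moduli map.
Their $\Isom$ scheme is finite over the normal variety $S'\times Y$ and is
generically an isomorphism. It therefore has a section. Consequently $\Xi$ lifts
to a morphism $S\times\Gm\times Z\to Y$ extending the projection, and the winding
number is constant on $S$.

(2) Let $F\subset\PP^3$ be a smooth quintic containing a line, and let
$\gamma_l:\PP^1\to F$ have degree $l$ onto that line. Let $X_l$ be the blow-up of
$F\times\PP^1$ along the graph of $\gamma_l$, with exceptional divisor $E$. Then
$X_l\to\PP^1$ is smooth, and $2K_F-E$ is ample on the fibers, with Hilbert
polynomial independent of $l$. The normal bundle of the graph is $\gamma_l^*T_F$,
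of degree $-l$. Hence
\[
K_{X_l/\PP^1}^3=(K_F+E)^3=3K_F\cdot E^2+E^3=-3l+l=-2l.
\]
This number is constant on a deformation type.
\end{proof}

\section{Applications to minimal models}

\subsection{The moduli stack}

Let $h$ have degree $n\geq1$. Let $\ms M_h$ be the stack of pairs
$(X\to S,\lambda)$, where $X\to S$ is a family of good minimal models and
$\lambda\in\Pic_{X/S}(S)$. We require $\lambda$ to be very ample on each geometric
fiber, with Hilbert polynomial $h$ and without higher cohomology. The next lemma
is well known; compare \cite[Chapter 8]{Vie95} and \cite{Jia}.

\begin{lem}\label{L:stack}
The stack $\ms M_h$ is a separated Deligne--Mumford stack of finite type over
$\Q$. It has the form $[H/\PGL_{h(1)}]$, with $H$ open in a Hilbert scheme. The
relative canonical class of the universal family over $H_{\red}$ is $\Q$-Cartier
and relatively semi-ample.
\end{lem}

\begin{proof}
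Having canonical singularities is an open condition on fibers. Moreover, if a
family $X$ over a smooth curve has a canonical fiber $X_0$, then the pair
$(X,X_0)$ is canonical near $X_0$ \cite{Kaw99}. So over any reduced base, a family
with canonical fibers has $\Q$-Cartier relative canonical class \cite[3.1]{Kol}.
Its plurigenera are locally constant \cite{Tak}. By Grauert's theorem,
semi-ampleness is then an open condition too. This gives the quotient
presentation and the last assertion.

For separatedness, let $X_1$ and $X_2$ be polarized families over a pointed smooth
curve that are isomorphic away from the marked point. Their relative canonical
classes are nef on fibers, so the pairs $(X_i,X_{i,0})$ are crepant birational.
The special fiber is the only divisor of discrepancy $-1$ for either pair. Hence
$X_1\dashrightarrow X_2$ is an isomorphism in codimension one. It preserves the
polarization, so it is an isomorphism. Finally, the stabilizers are affine and
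proper, hence finite.
\end{proof}

\subsection{Centering the polarization}

The two lemmas below concern complex varieties. The first is standard. The second
uses Hanamura's observation \cite{Han} that connected groups of birational
automorphisms act regularly on minimal models.

Every good minimal model $F$ has a crepant $\Q$-factorial terminalization
$F'\to F$ \cite{BCHM}. Birational maps between such terminalizations are
isomorphisms in codimension one. They therefore identify the lattices of Weil
divisors modulo numerical equivalence.

\begin{lem}\label{L:countable}
Let $\chi_i:F'\dashrightarrow F_i$, $i=1,2$, be birational maps to good minimal
models, and let $L_i$ be ample on $F_i$. If $\chi_1^*L_1\equiv\chi_2^*L_2$, then
$\chi_2\chi_1^{-1}$ is an isomorphism matching the numerical classes of $L_1$ and
$L_2$. In particular, a birational class contains at most countably many
isomorphism classes of good minimal models.
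\end{lem}

\begin{proof}
Let $A_i$ be the pullback of $L_i$ to a common resolution of $F'$ and of
terminalizations $F_1'$, $F_2'$. The images of $A_1$ and $A_2$ on $F_1'$ are
numerically equivalent. Since $A_1$ is pulled back from $F_1'$ and $A_2$ is nef,
the negativity lemma shows that $A_1-A_2$ is numerically equivalent to an
effective $\Q$-divisor. By symmetry so is $A_2-A_1$. Thus $A_1\equiv A_2$, and the
morphisms from the resolution to $F_1$ and $F_2$ contract the same curves.
\end{proof}

Let $F\to Y$ be the Iitaka fibration of a good minimal model and $G$ its generic
fiber. Let $B(F)\subset\Pic^0(F)$ be the identity component of the kernel of
restriction to $G$.

\begin{lem}\label{L:aut}
Let $\lambda\in\Pic(F)$ be ample. Every element of $\lambda+\Pic^0(F)$ has the
form $\sigma^*\lambda+\beta$, with $\sigma\in\Aut^0(F)$ and $\beta\in B(F)$.
\end{lem}

\begin{proof}
Write $P=\Pic^0(F)$ and $\phi(\sigma)=\sigma^*\lambda-\lambda$. We first check
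that the homomorphism $\phi:\Aut^0(G)\to\Pic^0(G)$ is an isogeny. This may be done
over an algebraic closure of $\CC(Y)$. The kernel is a linear algebraic group, and
it is finite because $G$ is not uniruled. The variety $G$ is canonical with
$K_G\sim_\Q0$, so its Albanese map $G\to A$ becomes a product after an isogeny
$A'\to A$ \cite[Theorem 8.3]{Kaw85}. Averaging over the kernel of that isogeny, we
see that every vector field on $A$ lifts to $G$. Hence
$\dim\Aut^0(G)\geq\dim\Pic^0(G)$, as needed.

So for some $j>0$, the restriction map $P_{\CC(Y)}\to\Pic^0(G)$ multiplied by $j$
lifts through $\phi$. This gives a homomorphism $\beta\mapsto\sigma_\beta$ from
$P(\CC)$ to the birational automorphisms of $F$ over $Y$, with
$\phi(\sigma_\beta|_G)=j\beta|_G$.

The group $P(\CC)$ is divisible and $\mathrm{GL}_r(\Z)$ is residually finite. So
the $\sigma_\beta$ act trivially on the lattice of numerical divisor classes of
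$F'$. By \eqref{L:countable} they are automorphisms of $F$ preserving the
numerical class of $\lambda$. Such automorphisms form an algebraic group with
finitely many components, and divisibility gives $\sigma_\beta\in\Aut^0(F)$. Now
$j\beta-\phi(\sigma_\beta)$ is trivial on $G$ for every $\beta$. Hence
$B(F)+\phi(\Aut^0(F))$ has finite index in $P(\CC)$, and so equals it.
\end{proof}

\begin{prop}\label{P:center}
There are an integer $N>0$ and a morphism
\[
\nu:(\ms M_h)_{\red}\to\ms M_{h'},\qquad (X,\lambda)\mapsto(X,\lambda^\natural),
\qquad h'(x)=h(Nx),
\]
such that $\lambda^\natural-N\lambda\in\Pic^0$ and the following holds. For a
complex point $(F,\lambda)$, the isomorphism class of $(F,\lambda^\natural)$
depends only on $F$ and the algebraic equivalence class of $\lambda$.
\end{prop}

\begin{proof}
Let $X\to S$ be the universal family over a connected component of $H_{\red}$.
The fibers are normal with rational singularities, so $h^1(\OO)$ is constant
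\cite[\S2.5]{Kol} and $P=\Pic^0_{X/S}$ is an abelian scheme \cite[9.5.20]{Kle}.
Let $K$ be a multiple of $K_{X/S}$ that is Cartier and relatively base point free.
We take the same multiple on all components.

\emph{Step 1: Albanese classes.} Let $z$ be a homogeneous integral polynomial of
degree $n$ in sections of $\Pic_{X/S}$ whose intersection number on the fibers is
$0$. \'Etale locally on $S$, represent these sections by invertible sheaves and
choose a Poincar\'e sheaf $\ms P$ on $X\times_SP$. The Deligne pairing \cite{Elk}
gives an invertible sheaf $\langle\ms P,z\rangle$ on $P$. As $z$ has intersection
number $0$, its class in $\Pic_{P/S}$ is independent of the choices. If $z$ is
represented on a fiber by a zero-cycle $\sum n_ix_i$, this class is
$\bigotimes\ms P_{x_i}^{n_i}$, which is algebraically trivial. We obtain a section
\[
\alb(z)\in P^\vee(S).
\]
It is additive in $z$ and compatible with base change and with isomorphisms of
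families.

For $y$ of degree $n-1$, the rule $\rho_y(\beta)=\alb(\beta y)$ defines a
homomorphism $\rho_y:P\to P^\vee$. A monomial with two factors in $P$ has
$\alb=0$, since a biadditive morphism of abelian schemes vanishes. In particular,
$\rho_y$ does not change when the factors of $y$ are translated by $P$.

\emph{Step 2: two homomorphisms.} Let $\kappa$ be the largest integer with
$K^\kappa\lambda^{n-\kappa}\neq0$ on the fibers. This is their Kodaira dimension.
Put $\delta=n-\kappa$. If $\kappa=0$, then $B(F)=0$ for every fiber; we set
$\lambda^\natural=N\lambda$, and \eqref{L:aut} gives the assertion. Assume
$\kappa\geq1$, and put
\[
\rho_+=\rho_{K^{\kappa-1}\lambda^\delta},\qquad
\rho_0=\rho_{K^\kappa\lambda^{\delta-1}},
\]
where $\rho_0=0$ if $\delta=0$.

Let $F$ be a complex fiber and $\widetilde F$ a resolution, so that
$\Pic^0(F)=\Pic^0(\widetilde F)$. A product $y$ of $n-1$ base point free classes
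is represented by a smooth, possibly disconnected, curve
$\Gamma\subset\widetilde F$. Up to a universal sign, $\rho_y$ is restriction to
the Jacobian of $\Gamma$ followed by the dual map. It therefore corresponds to the
Hermitian form
\[
\eta\longmapsto\int_\Gamma i\,\eta\wedge\bar\eta
=\int_{\widetilde F}i\,\eta\wedge\bar\eta\wedge y
\]
on $H^0(\widetilde F,\Omega^1)$, the conjugate of the Lie algebra of $\Pic^0(F)$.
Represent $K$ and $\lambda$ by pullbacks of Fubini--Study forms. These are
semipositive, with ranks $\kappa$ and $n$ at a general point. For $\rho_+$, the
integrand is then positive at a general point whenever $\eta\neq0$. For $\rho_0$,
it is non-negative, and it vanishes identically exactly when $\eta$ restricts to
zero on the general fiber of the Iitaka fibration.

It follows that $\rho_+$ is an isogeny. Moreover
$u=\rho_+^{-1}\rho_0\in\End(P)\otimes\Q$ is semisimple on each fiber, and the
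identity component of its kernel is $B(F)$. The characteristic polynomial of $u$
is constant on $S$. Choose $e\in\Q[x]$ that vanishes at its non-zero roots and has
$e(0)=1$. Then $e(u)$ is independent of this choice and is the identity on each
$B(F)$.

\emph{Step 3: the new polarization.} Consider the intersection numbers
$v=K^\kappa\lambda^\delta>0$ and $v'=K^{\kappa-1}\lambda^{\delta+1}$ on a fiber.
The expression
\[
z(\lambda)=v\,K^{\kappa-1}\lambda^{\delta+1}-v'K^\kappa\lambda^\delta
\]
has intersection number $0$. By Step 1, for $\beta$ in $P$ we have
\begin{equation}\label{E:translate}
\alb z(\lambda+\beta)=\alb z(\lambda)+v(\delta+1)\rho_+(\beta)
-v'\delta\,\rho_0(\beta).
\end{equation}
Put
\[
\theta=\frac{1}{v(\delta+1)}\,e(u)\rho_+^{-1}\in\Hom(P^\vee,P)\otimes\Q.
\]
Choose one $N$ for all components $S$ so that $N\theta$ is a homomorphism, and so
that every point of $N\lambda+P$ is very ample without higher cohomology. This is
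possible because $P$ is of finite type. Define
\[
\lambda^\natural=N\lambda-(N\theta)\bigl(\alb z(\lambda)\bigr).
\]
The construction commutes with isomorphisms of polarized families. So it descends
from $H_{\red}$ and defines $\nu$.

On a complex fiber $F$, the homomorphism $N\theta$ is unchanged when $\lambda$ is
translated by $\Pic^0(F)$. On $B(F)$ we have $\rho_0=0$ and
$N\theta\circ v(\delta+1)\rho_+=N$. Thus \eqref{E:translate} gives
$(\lambda+\beta)^\natural=\lambda^\natural$ for $\beta\in B(F)$. Also
$(\sigma^*\lambda)^\natural=\sigma^*(\lambda^\natural)$ for $\sigma\in\Aut(F)$.
The proposition follows from \eqref{L:aut}.
\end{proof}

\subsection{Weak boundedness}

We use three known results. Over an arbitrary algebraically closed field of
characteristic $0$ they follow from the complex case.
\begin{enumerate}
\item[(a)] After an alteration of the base, a projective fiber space is birational
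to a weakly semistable one $p:\mc X\to Y$, with $Y$ smooth and projective. Such a
$p$ is flat and Gorenstein. Its total space has canonical singularities. So does
its pullback to any smooth curve that meets the open stratum of $Y$, over which
$p$ is smooth \cite[Theorem 0.3, \S6]{AK}; see also \cite[\S2]{VZ}.
\item[(b)] If $p$ has maximal variation and its geometric generic fiber has a good
minimal model, then $p_*\omega^l_{\mc X/Y}$ is big for some $l>0$
\cite[Theorem 1.1]{Kaw85}, \cite[Theorem 3.5]{Vie83b}.
\item[(c)] Let $f:X\to\overline C$ be a semistable projective family of $n$-folds,
smooth over a $(g,d)$-curve $C$ with $d\geq2$. Then
$\ms E=f_*\omega^m_{X/\overline C}$ is nef for $m\geq 1$ \cite{Vie83a}, and by
\cite[Theorem 0.3]{MVZ} (see also \cite{Vie09})
\[
\deg\ms E\leq\tfrac12\,nm\,(\rk\ms E)\,(2g-2+d).
\]
\end{enumerate}

Let $M_{h'}$ be the coarse space of $\ms M_{h'}$, and let $\Sigma\subset M_{h'}$
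be the image of $\nu$. It is a constructible set. The proof of the next
proposition applies the method of \cite[\S6]{VZ} to each stratum of $\Sigma$.

\begin{prop}\label{P:degree}
There are a stratified polarization of $M_{h'}$ and an integer $c$ with the
following property. Let $C$ be a $(g,d)$-curve and let $\xi:C\to\ms M_{h'}$ have
image in $\Sigma$. If the family defined by $\xi$ is birational over $C$ to a
smooth projective family, then $\deg\xi\leq c(2g+d)$.
\end{prop}

\begin{proof}
Stratify the complement of $\Sigma$ arbitrarily by affine schemes. Let
$Z\subset\Sigma$ be an integral affine locally closed subscheme, with an immersion
in $\PP^r$. By Noetherian induction, it suffices to prove a bound for those $\xi$
that send the generic point of $C$ to a suitable dense open subset of $Z$. We may
assume $\dim Z>0$.

Choose a geometrically integral variety $Y^\circ$ over a number field and a
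morphism $Y^\circ\to\ms M_{h'}$ inducing a quasi-finite dominant map to $Z$. By
\eqref{P:center}, a given variety underlies at most countably many complex points
of $\Sigma$. By \eqref{L:countable}, the same is true of a given birational class.
So the family over $Y^\circ$ has maximal variation.

Apply (a) and replace $Y^\circ$ accordingly. We may assume that $Y^\circ$ lies in
the open stratum of $Y$ and that the family over $Y^\circ$ is fiberwise birational
to $p:\mc X\to Y$. We may also assume that $Y^\circ\to\PP^r$ extends to $Y$. Let
$\ms A$ be the pullback of $\OO(1)$ to $Y$. By (b), some reflexive symmetric power
of $p_*\omega^l_{\mc X/Y}$, twisted by $\ms A^{-1}$, is generically generated by
global sections. The sheaves $p_*\omega^m_{\mc X/Y}$ are reflexive, since $p$ is
flat and $\mc X$ is normal. Multiplying sections, we therefore obtain
\[
0\neq s\in H^0(\mc X,\omega^m_{\mc X/Y}\otimes p^*\ms A^{-1})
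\]
for some $m>0$. Make $Y^\circ$ smaller so that $s$ is non-zero on every fiber over
it. Replace $Z$ by a dense open subset of the image of $Y^\circ$. Let $P_m$ be the
rank of $p_*\omega^m_{\mc X/Y}$.

Now let $\xi$ send the generic point of $C$ to $Z$. Remove two more points from
$C$ to get $C_0$. The maximal abelian \'etale cover $C_1\to C_0$ of exponent $e$
has ramification index $e$ at every puncture. For sufficiently divisible $e$, the
pullback to $C_1$ of the given smooth family extends to a semistable family
$f:X_1\to\overline C_1$ \cite{KKMS}. Put $\ms E=f_*\omega^m_{X_1/\overline C_1}$.
By (c),
\[
\deg\ms E\leq\tfrac12\,nmP_m\,(2g+d)\deg(C_1/C_0).
\]
There are a finite cover $\pi:\overline C_2\to\overline C_1$ and a morphism
$\gamma:\overline C_2\to Y$ meeting $Y^\circ$ that lifts $\xi$ at the generic
point. The pullbacks of $\mc X$ and $X_1$ to $\overline C_2$ are birational over
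$\overline C_2$. Both have canonical singularities by (a). So they have the same
$m$-th relative pluricanonical direct image, which is $\pi^*\ms E$ by flat base
change. Hence $s$ gives a non-zero map $\gamma^*\ms A\to\pi^*\ms E$. Since $\ms E$
is nef,
\[
\deg\pi\cdot\deg(C_1/C_0)\cdot\deg\xi=\deg\gamma^*\ms A\leq\deg\pi\cdot\deg\ms E.
\]
Thus $\deg\xi\leq\frac12nmP_m(2g+d)$.
\end{proof}

\subsection{Boundedness of families}

Call a family $X\to U$ \emph{birationally smooth} if, for each connected component
$V$ of the smooth locus of $U_{\red}$, the family $X_V$ is birational over $V$ to
a smooth projective family over $V$.

\begin{thm}\label{T:singular}
Let $h$ and $\mc U\to T$ be as in \eqref{T:main}. Consider the birationally smooth
families of good minimal models, over fibers $U_t$ that are reduced at infinity,
that carry a fiberwise very ample invertible sheaf with Hilbert polynomial $h$.
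They form a bounded collection, and the bounding family can be taken to be a
family of good minimal models.
\end{thm}

\begin{proof}
We may assume that $\deg h\geq1$, that $T$ is Noetherian, and that $\mc U_{\red}$
has reduced geometric fibers. A power of the polarization depending only on $h$
has no higher cohomology on the fibers. After passing to this power and changing
$h$, each family defines a morphism $\xi:(U_t)_{\red}\to(\ms M_h)_{\red}$.

The morphism $\nu\circ\xi$ has the same underlying family as $\xi$. Over a dense
open subset of $U_t$, the birational maps to smooth families are birational on
every fiber. So \eqref{P:degree} applies to every curve in the smooth locus of
$(U_t)_{\red}$ that meets this subset. Thus $\nu\circ\xi$ is generically bounded
by $\wb(g,d)=c(2g+d)$.

By \eqref{L:stack} and \eqref{T:criterion}, the morphisms $\nu\circ\xi$ form a
bounded collection. Pulling back the universal family of $\ms M_{h'}$ bounds the
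restrictions of our families to $\mc U_{\red}$. Now apply \eqref{P:nilpotent}. The
bounding family constructed there is a nilpotent thickening of a pullback of the
previous one, so its fibers are again good minimal models.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Matsusaka's theorem \cite{Mat}, a power of the polarization depending only on
$h$ is very ample on the fibers. So \eqref{T:singular} gives a bounding family
over $\mc U_W$, with $W\to T$ of finite presentation. By Chevalley's theorem, the
points $w\in W$ for which the family over $U_w$ is smooth form a constructible
set. Replace $W$ by a finite stratification of that set. The number of deformation
types over $U_t$ is then at most the number of connected components of $W_t$,
which is bounded independently of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:birational}]
By Matsusaka's theorem we may assume that the polarization $L$ is very ample on
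the fibers, without higher cohomology. Having a good minimal model is invariant
under smooth projective deformation \cite[Theorem 1.2]{HMX}. So the polarized
fibers $(F,L)$ that can occur are parametrized by finitely many smooth affine
varieties $S$ over $\overline\Q$. By the same theorem, the family over each $S$
has a good minimal model over $S$.

The minimal model program over $S$ with scaling of $L$ therefore terminates with a
good minimal model \cite[\S2]{Lai}. For some $0<\eps_0<1$, this program is
$(K+\eps L)$-non-positive and makes $K+\eps L$ nef over $S$ for all
$0\leq\eps\leq\eps_0$. For rational $0<\eps<\eps_0$ the resulting divisor
$K+\eps L$ is big and semi-ample over $S$. It contracts exactly the curves on
which both $K$ and $K+\eps_0L$ vanish. So its ample model is independent of $\eps$
and is a crepant contraction of the minimal model. After refining the
stratification, all fibers of these ample models are good minimal models.

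Fix one $\eps$ for all strata. Then fix $m$, with $m\eps\in\Z$, such that the
relative section algebra of $D=m(K+\eps L)$ is generated in degree one on every
stratum. By the invariance of plurigenera twisted by a semipositive line bundle
\cite{Pau}, the numbers $h^0(F,jD)$ are locally constant in smooth polarized
families. Hence over a reduced base the direct images of $\OO(jD)$ are locally
free and commute with base change.

Let $f:X\to U_t$ be as in the theorem. It follows that
\[
X'=\Proj_{U_t}\bigoplus_{j\geq0}f_*\OO_X(jD)
\]
is a family of good minimal models, and that $X\dashrightarrow X'$ is birational
on every fiber. In particular $X'$ is birationally smooth. The sheaf $\OO_{X'}(1)$
is very ample on the fibers, and its Hilbert polynomials lie in a finite set
depending only on $h$. By Noetherian approximation and \eqref{reductions} we may
treat the connected components of the $U_t$ separately. Theorem \ref{T:singular}
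now bounds the families $X'$.
\end{proof}

\end{document}
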